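# Maximal Irreversibility of Steady-State Langevin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreversibility of a trajectory segment, defined from its two endpoints, is studied in the steady state of a Langevin system. Its average is known to start with a slope equal to the entropy production rate, to stay below that tangent, and to return to zero. Here its largest possible value is found at every segment length, for linear systems of any dimension and arbitrarily far from equilibrium. At a given entropy production rate and slowest decorrelation rate $\kappa$, the maximum is attained by an isotropic damped rotor. The derivation rests on an inequality relating a segment to one twice as long. The same inequality gives the largest possible peak irreversibility and shows that the peak always occurs before the time $(\ln 3)/\kappa$. Bounds on all cumulants of the irreversibility, and a sharp bound on the probability that it is negative, follow. The dimension-independent form of the bound is extended, with the same optimal constant, to nonlinear systems whose forward and reversed drifts are contracting. A companion bound holds for arbitrarily strong driving whenever the steady state is strongly log-concave.

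## I. Introduction

A nonequilibrium steady state looks different when it is run backward in time. If the whole trajectory is seen, the difference is measured by the entropy production [1]. Most records, however, are sampled at an interval comparable to the relaxation time of the system. We ask how much of the arrow of time can survive such sampling.

The question is a natural one in climate dynamics, where linear stochastic models are fitted to daily or monthly data [2]. With this application in mind, Weiss [3,4] defined the irreversibility of a trajectory segment from its endpoints alone. For linear dynamics he obtained its characteristic function and moments. He showed that its average grows initially at the entropy production rate and vanishes for long segments, and he proposed the time of the intervening peak as a timescale of the fluctuations. That analysis does not limit the height of the peak or say when it occurs.

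Later work has approached the problem from several sides. Discarding the interior of a segment cannot increase a relative entropy, so the average irreversibility is at most the entropy produced during the segment [5,6]. This inequality underlies the recent finite-lag estimator of Raux, Maier and Seifert [7], but it grows linearly while the irreversibility decays. Cisneros, Fakhri and Horowitz [8] analyzed the decay in a limit of fast driving. Van Vu, Vo and Saito [9] obtained exponentially decaying bounds on the asymmetry of cross-correlations, which involve the expansion of the observables in eigenvectors of the generator. Their entropy production bound for the normalized asymmetry again grows linearly, and they left a decaying version open. Benincasa, Du, Duane and Weiss [10] gave the average irreversibility of two-dimensional linear systems explicitly and examined how its peak varies with the parameters. Here we solve the extremal problem in every dimension.

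The linear model is
$$
\frac{dx}{dt}=Ax+F\xi , \tag{1}
$$
where $x\in\mathbb R^N$, $N\ge2$, and $\xi$ is unit Gaussian white noise. The matrix $A$ is stable, the diffusion matrix $D=FF^T/2$ is positive definite, and all variables are even under time reversal. The steady-state covariance solves $AC_0+C_0A^T+2D=0$, and the probability current has velocity $\Omega x$ with $\Omega=A+DC_0^{-1}$.

Let $p(x_0,x_1)$ be the steady-state density of two states a time $t$ apart. The irreversibility is
$$
r(x_0,x_1)=\ln\frac{p(x_0,x_1)}{p(x_1,x_0)} . \tag{2}
$$
Its average $\langle r\rangle_t$ is the relative entropy, $\mathrm{KL}(p\|q)=\int p\ln(p/q)$, between the forward and reversed densities. The known bound [5,7,10] is
$$
\langle r\rangle_t\le\sigma t,\qquad \sigma=\mathrm{Tr}(\Omega^TD^{-1}\Omega C_0), \tag{3}
$$
where $\sigma$ is the entropy production rate.

One further parameter is needed,
$$
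\kappa=\min_{a\ne0}\frac{a^TDa}{a^TC_0a}. \tag{4}
$$
The ratio is the initial decay rate of the normalized autocorrelation of the index $a^Tx$. Thus $\kappa$ is the slowest decorrelation rate of any linear index. Like $r$ and $\sigma$, it is independent of the coordinates.

Let $n$ be the largest even integer not exceeding $N$, and set $\omega=\sqrt{\kappa\sigma/n}$. Our main result is that every system of the form (1) satisfies, for all $t>0$,
$$
\boxed{\;\langle r\rangle_t\;\le\;\bar r(t)\equiv\frac{2n\,\sin^2\!\big(\min\{\omega t,\pi/2\}\big)}{e^{2\kappa t}-1}\;\le\;\sigma t\,\frac{2\kappa t}{e^{2\kappa t}-1}.\;} \tag{5}
$$
The first inequality cannot be improved for any values of $N$, $\kappa$, $\sigma$ and $t$. Even the last expression is strictly smaller than the bound (3) at every lag, and exponentially smaller at long lags.

## II. The irreversibility of a pair of states

As in Ref. [10], we use coordinates in which $C_0=I$. Then $A=-D+\Omega$, the matrix $\Omega$ is antisymmetric, and $D\ge\kappa I$. For any vector $a$,
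$$
\frac{d}{dt}\Big(e^{2\kappa t}|e^{At}a|^2\Big)=-2e^{2\kappa t}\,(e^{At}a)^T(D-\kappa I)\,e^{At}a\le0 , \tag{6}
$$
so the propagator $K=e^{At}$ has norm at most $e^{-\kappa t}$.

The two endpoints are jointly Gaussian with $\langle x_1x_0^T\rangle=K$. Given $x_0$, the state $x_1$ has mean $Kx_0$ and covariance $C=I-KK^T$. Given $x_1$, the state $x_0$ has mean $K^Tx_1$ and covariance $\tilde C=I-K^TK$. By Eq. (6),
$$
C\ge(1-e^{-2\kappa t})I,\qquad \tilde C\ge(1-e^{-2\kappa t})I . \tag{7}
$$
With $M=C^{-1}K$ and the identity $I+K^TC^{-1}K=\tilde C^{-1}$, the joint density is
$$
p(x_0,x_1)\propto\exp\!\Big[-\tfrac12x_0^T\tilde C^{-1}x_0-\tfrac12x_1^TC^{-1}x_1+x_1^TMx_0\Big]. \tag{8}
$$

Define the antisymmetric matrices
$$
B=K-K^T,\qquad H=M-M^T .
$$
When Eq. (8) is inserted in Eq. (2), the terms involving a single endpoint cancel on average, because $x_0$ and $x_1$ have the same distribution. The remaining term is $x_1^THx_0$, whose average is $\mathrm{Tr}(HK^T)$. Therefore
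$$
\langle r\rangle_t=\tfrac12\mathrm{Tr}(B^TH). \tag{9}
$$

We also need two lower bounds. The relative entropy of a Gaussian with mean $m_1$ with respect to one with mean $m_2$ and covariance $C_2$ is at least $\frac12(m_1-m_2)^TC_2^{-1}(m_1-m_2)$. Condition both $p(x_0,x_1)$ and $p(x_1,x_0)$ on $x_0$, whose marginal they share. The conditional means differ by $Bx_0$, and the second conditional covariance is $\tilde C$. Conditioning on $x_1$ instead gives a difference $-Bx_1$ and the covariance $C$. Averaging over the conditioned variable gives
$$
\langle r\rangle_t\ge\tfrac12\mathrm{Tr}(B^T\tilde C^{-1}B),\qquad
\langle r\rangle_t\ge\tfrac12\mathrm{Tr}(B^TC^{-1}B). \tag{10}
$$
The Cauchy-Schwarz inequality, applied to Eq. (9), now yields
$$
4\langle r\rangle_t^2\le\mathrm{Tr}(B^TC^{-1}B)\,\mathrm{Tr}(H^TCH)\le2\langle r\rangle_t\,\mathrm{Tr}(H^TCH),
$$
and likewise for $\tilde C$. Hence
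$$
\mathrm{Tr}(H^TCH)\ge2\langle r\rangle_t,\qquad \mathrm{Tr}(H^T\tilde CH)\ge2\langle r\rangle_t . \tag{11}
$$
These inequalities hold trivially if $\langle r\rangle_t=0$.

## III. Doubling the segment length

Consider three states $x_0,x_1,x_2$ at times $0,t,2t$. By the Markov property their density is $p(x_0,x_1)p(x_1,x_2)/p_0(x_1)$, where $p_0$ is the steady-state density. The logarithm of its ratio to the reversed density is $r(x_0,x_1)+r(x_1,x_2)$, with average $2\langle r\rangle_t$.

The same density is the product of the endpoint density at lag $2t$ and the conditional density $\pi(x_1|x_0,x_2)$ of the midpoint. Comparing the two forms gives
$$
2\langle r\rangle_t-\langle r\rangle_{2t}=\Big\langle\mathrm{KL}\big(\pi(\cdot|x_0,x_2)\,\big\|\,\pi(\cdot|x_2,x_0)\big)\Big\rangle . \tag{12}
$$
This is the chain rule for relative entropy. Its counterpart for continuous paths gives Eq. (3) when the right-hand side is discarded [5,10]. We show instead that the right-hand side is at least a definite fraction of $\langle r\rangle_t$.

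By Eq. (8), the midpoint is Gaussian with mean $\Gamma(Mx_0+M^Tx_2)$ and covariance
$$
\Gamma=(C^{-1}+\tilde C^{-1}-I)^{-1}. \tag{13}
$$
Exchanging $x_0$ and $x_2$ leaves the covariance unchanged, and the two means differ by $\Gamma H(x_0-x_2)$. Equation (12) becomes the exact relation
$$
2\langle r\rangle_t-\langle r\rangle_{2t}=\tfrac12\mathrm{Tr}(\Gamma HVH^T), \tag{14}
$$
where $V$ is the covariance of $x_0-x_2$. Expanding $BB^T$ shows that
$$
V=2I-K^2-(K^T)^2=C+\tilde C+BB^T . \tag{15}
$$

Let $\beta_t$ be the smallest eigenvalue of $\Gamma$. It is the smallest fraction of the variance of any index that is left unexplained by the states a time $t$ before and after. Equations (7) and (13) give
$$
\beta_t\ge\Big(\frac{2}{1-e^{-2\kappa t}}-1\Big)^{-1}=\tanh\kappa t . \tag{16}
$$
Since $H$ is antisymmetric, the right-hand side of Eq. (14) is at least $\frac12\beta_t\mathrm{Tr}(H^TVH)$.

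The first two terms of $V$ in Eq. (15) contribute at least $4\langle r\rangle_t$ to this trace, by Eq. (11). For the third, an antisymmetric matrix has even rank, so $B^TH$ has at most $n$ nonzero singular values. Their sum is at least $\mathrm{Tr}(B^TH)$. The sum of their squares therefore satisfies
$$
\mathrm{Tr}(H^TBB^TH)\ge\frac{[\mathrm{Tr}(B^TH)]^2}{n}=\frac{4\langle r\rangle_t^2}{n}. \tag{17}
$$
Collecting the terms, we obtain the doubling inequality
$$
\langle r\rangle_{2t}\le2\langle r\rangle_t\left[1-\beta_t\left(1+\frac{\langle r\rangle_t}{n}\right)\right]. \tag{18}
$$
Its derivation uses only $\|K\|<1$, so it also applies to stationary Gaussian Markov chains in discrete time.

## IV. The largest average irreversibility

Equation (18) can be iterated in closed form. Define
$$
y(t)=\frac{e^{2\kappa t}-1}{2n}\,\langle r\rangle_t .
$$
Write $\epsilon=e^{2\kappa t}-1$, so that $\tanh\kappa t=\epsilon/(\epsilon+2)$ and $e^{4\kappa t}-1=\epsilon(\epsilon+2)$. Equations (16) and (18) give $\langle r\rangle_{2t}\le4\langle r\rangle_t\,[1-y(t)]/(\epsilon+2)$, which is
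$$
y(2t)\le4y(t)\,[1-y(t)] . \tag{19}
$$

The right-hand side is the logistic map, which the usual substitution $y=\sin^2\varphi$ turns into the doubling of an angle. Because $y(2t)\ge0$, Eq. (19) forces $y(t)\le1$, so we may take $\varphi(t)\in[0,\pi/2]$. Then $\sin^2\varphi(2t)\le\sin^22\varphi(t)$, and hence
$$
\varphi(2t)\le2\varphi(t). \tag{20}
$$
For $2\varphi(t)\le\pi/2$ this follows from the monotonicity of the sine, and otherwise it is trivial.

The sequence $2^m\varphi(t/2^m)$ is thus nondecreasing in $m$. Equation (3) gives $y(s)\le\omega^2s^2[1+O(s)]$ as $s\to0$, so its limit is at most $\omega t$. It follows that $\varphi(t)\le\min\{\omega t,\pi/2\}$, which is the first inequality of Eq. (5). The second follows from $\sin u\le u$.

To see that the bound is attained, take $n$ coordinates with
$$
A=-\kappa I+\omega J,\qquad D=\kappa I,\qquad J^T=-J,\quad J^2=-I . \tag{21}
$$
If $N$ is odd, add one uncoupled coordinate with damping rate at least $\kappa$. We call this system the isotropic rotor. Its entropy production rate is $n\omega^2/\kappa=\sigma$. It has $B=2e^{-\kappa t}\sin(\omega t)J$ and $H=B/(1-e^{-2\kappa t})$, so Eq. (9) gives
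$$
\langle r\rangle_t=\frac{2n\sin^2\omega t}{e^{2\kappa t}-1}. \tag{22}
$$
For $n=2$ this is the isotropic case of the formula in Ref. [10].

A single rotor therefore attains $\bar r(t)$ at all lags up to a quarter period. At a longer lag, $\bar r(t)$ is attained by the slower rotor of frequency $\pi/2t$. The derivation used $\kappa$ only as a lower bound and $\sigma$ only as an upper bound. Thus *$\bar r(t)$ is exactly the maximum of $\langle r\rangle_t$ over all $N$-dimensional linear systems with $D\ge\kappa C_0$ and entropy production rate at most $\sigma$.* The last expression in Eq. (5) is its limit as $N\to\infty$, and so is the best bound that does not involve the dimension.

For $0<\omega t\le\pi/2$ the rotor is the only maximizer, up to a change of coordinates. If equality holds at $t$, the sequence $2^m\varphi(t/2^m)$ is constant. Every inequality leading from Eq. (14) to Eq. (19) is then an equality at each lag $s=t/2^m$, $m\ge1$. Equality in Eq. (17) means that $B^TH$ has $n$ equal nonzero singular values, so $H$ has rank $n$. Since $V$ is positive definite, equality in the estimate of Eq. (14) requires $\Gamma a=(\tanh\kappa s)\,a$ for every $a$ in the range of $H$.

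By Eqs. (7) and (13), such vectors satisfy $|e^{As}a|=e^{-\kappa s}|a|$. By Eq. (6), their orbits up to time $s$ lie in the kernel of $D-\kappa I$. These orbits span a subspace of dimension at least $n$ that is invariant under $A$ and $D$, and hence under $\Omega$. The system therefore splits into $n/2$ planar rotors with damping $\kappa$ and frequencies $\omega_j$, together with at most one uncoupled coordinate. The singular values of $B^TH$ are proportional to $\sin^2\omega_js$. They agree for arbitrarily small $s$, so all $|\omega_j|$ are equal, as claimed.

The rate $\kappa$ in Eq. (5) cannot be replaced by the slowest decay rate $\lambda$ among the eigenvalues of $A$. Equation (10) implies $\langle r\rangle_t\ge\frac12\mathrm{Tr}(B^TB)$. If $A$ is similar to a $3\times3$ Jordan block, the leading term of $K$ is $t^2e^{-\lambda t}$ times a nonzero nilpotent matrix, which cannot be symmetric. The irreversibility is then at least of order $t^4e^{-2\lambda t}$ at long lags.

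## V. Height and time of the peak

Suppose $\sigma>0$, and let $r^*$ be the maximum of $\langle r\rangle_t$, reached at a time $t^*$. The function $\bar r(t)$ decreases after a quarter period, so the isotropic rotor also has the highest peak. The elementary estimates $u^2/(e^u-1)<0.648$ and $\sin^2u/u<0.725$, together with $e^{2\kappa t}-1\ge2\kappa t$, give
$$
r^*\le\max_t\frac{2n\sin^2\omega t}{e^{2\kappa t}-1}\le\min\left\{0.324\,\frac{\sigma}{\kappa},\;\;0.725\sqrt{\frac{n\sigma}{\kappa}}\right\}. \tag{23}
$$
Two observations thus never reveal more than about a third of the entropy produced in one decorrelation time. Far from equilibrium, in a fixed dimension, the peak grows at most as the square root of the entropy production rate.

The doubling inequality also limits the time of the peak. Let $r_h$ be the average irreversibility at $t^*/2$. By definition $r_h\le r^*$, while Eq. (18) gives
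$$
r^*\le2r_h\big[1-\beta_{t^*/2}(1+r_h/n)\big].
$$
These imply both $r_h\ge r^*/2$ and $\beta_{t^*/2}(1+r_h/n)\le1/2$. Hence $\beta_{t^*/2}\le n/(2n+r^*)$, and Eq. (16) yields
$$
t^*\le\frac1\kappa\ln\frac{3n+r^*}{n+r^*}<\frac{\ln3}{\kappa}. \tag{24}
$$
The timescale introduced in Ref. [3] is therefore less than $1.1/\kappa$, whatever the dimension, the driving, or the non-normality of $A$. For a slow rotor $\kappa t^*$ tends to $0.797$, so the best universal constant lies between this value and $\ln3$.

## VI. Bounds on the irreversibility distribution

The bound on the average carries over to the fluctuations of $r$. Let $\Sigma$ and $\tilde\Sigma$ be the covariance matrices of $(x_0,x_1)$ and $(x_1,x_0)$. Weiss [3] showed that
$$
\langle e^{ikr}\rangle=\det(I-ikW)^{-1/2},\qquad I+W=\Sigma\tilde\Sigma^{-1}.
$$
The eigenvalues of $I+W$ are positive. Exchanging the endpoints is a similarity transformation that takes $I+W$ to its inverse, so they come in pairs $e^{\pm\ell_j}$. The rank of $W$ is that of $\Sigma-\tilde\Sigma$, which is twice the rank of $B$, so at most $n$ pairs differ from unity. With $m_j=\cosh\ell_j-1\ge0$,
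$$
\langle e^{ikr}\rangle=\prod_{j=1}^n\big[1+2m_j(k^2-ik)\big]^{-1/2},\qquad \sum_{j=1}^nm_j=\langle r\rangle_t . \tag{25}
$$

The cumulant generating function is then
$$
\ln\langle e^{ar}\rangle=\sum_{l\ge1}\frac{[2a(1+a)]^l}{2l}\sum_jm_j^l .
$$
Its coefficients are nonnegative, and $\sum_jm_j^l\le\bar r^{\,l}$. Every cumulant of $r$ therefore lies between zero and the corresponding derivative of $-\frac12\ln[1-2a(1+a)\bar r]$ at $a=0$. In particular, the variance is at most $2\bar r(1+\bar r)$.

Equation (25) is also the characteristic function of
$$
S+\sqrt{2S}\,Z_0,\qquad S=\sum_{j=1}^nm_jZ_j^2, \tag{26}
$$
where $Z_0,\dots,Z_n$ are independent standard normal variables. For $\langle r\rangle_t>0$, the probability that $r<0$ is thus the average of $f(S)=\Phi(-\sqrt{S/2})$, with $\Phi$ the normal distribution function.

Since $f'(S)=-e^{-S/4}/(4\sqrt{\pi S})$, the function $f$ is decreasing and convex. Averaging over cyclic permutations of $Z_1,\dots,Z_n$ and using Jensen's inequality shows that the probability cannot increase when each $m_j$ is replaced by $\langle r\rangle_t/n$. By monotonicity we may then replace $\langle r\rangle_t$ by $\bar r$. The result is
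$$
\mathrm{Prob}(r<0)\ge\mathrm{Prob}\Big(T_n>\sqrt{\bar r(t)/2}\Big), \tag{27}
$$
where $T_n$ has Student's distribution with $n$ degrees of freedom. The left-hand side is the error rate of the best rule for deciding which of two observed states came first.

The maximizing rotor gives equality here as well. In a complex eigenbasis of $J$, the matrices $\Sigma$ and $\tilde\Sigma$ split into $n$ blocks of size two that agree up to complex conjugation, so all the $m_j$ are equal.

## VII. Extension to nonlinear dynamics

The preceding derivation relies on Gaussian statistics. The dimension-independent bound can be reached by a different route that does not. In coordinates where $D=I$, consider
$$
\frac{dx}{dt}=b(x)+\sqrt2\,\xi,\qquad b=-\nabla U+v, \tag{28}
$$
with steady state $p_0=e^{-U}$ and $\nabla\cdot(p_0v)=0$. The entropy production rate is $\sigma=\langle|v|^2\rangle$, and the time-reversed process has drift $-\nabla U-v$ [11]. We take $\nabla U$ and all velocity fields to be smooth, with bounded derivatives of every positive order.

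We compare Eq. (28) with a reference system that has the same steady state and velocity $u$. We require the forward and reversed drifts of the reference system to be contracting at a rate $\kappa>0$:
$$
\nabla\nabla U\pm\tfrac12\big(\nabla u+\nabla u^T\big)\ge\kappa I . \tag{29}
$$
No such condition is placed on $v$. Let $P_t$ and $\tilde P_t$ be the forward and reversed transition densities of the reference system. Its endpoint density is
$$
q(x,y)=p_0(x)P_t(x,y)=p_0(y)\tilde P_t(y,x).
$$
We will bound $\mathcal H(t)=\mathrm{KL}(p\|q)$ in terms of $w=v-u$.

Two standard consequences of contraction are needed [12], and we recall their derivation. By Eq. (29), the Jacobian $L_s$ of either reference flow with respect to its starting point has norm at most $e^{-\kappa s}$. Hence $|\nabla P_sf|^2/P_sf\le e^{-2\kappa s}P_s(|\nabla f|^2/f)$ for positive $f$. Inserting this in
$$
P_t(f\ln f)-P_tf\ln P_tf=\int_0^tP_{t-s}\frac{|\nabla P_sf|^2}{P_sf}\,ds
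$$
gives, for any density $\nu$, the logarithmic Sobolev inequality
$$
\mathrm{KL}\big(\nu\|P_t(x,\cdot)\big)\le\frac{1-e^{-2\kappa t}}{2\kappa}\int\nu\,\Big|\nabla\ln\frac{\nu}{P_t(x,\cdot)}\Big|^2 . \tag{30}
$$

Second, fix a vector $a$ and let $g(x)=a\cdot\nabla_y\ln\tilde P_t(y,x)$. Run the reversed reference process from $y$, with driving Brownian motion $\mathcal W$. By the Bismut-Elworthy-Li formula [13], $g(x)$ is the expectation, given the final point $x$, of
$$
\sqrt2\,c_t\int_0^te^{2\kappa s}(L_sa)\cdot d\mathcal W_s,\qquad c_t=\frac{\kappa}{e^{2\kappa t}-1}.
$$
This martingale has quadratic variation at most $c_t|a|^2$. By Jensen's inequality, the average of $e^{\alpha g}$ under $\tilde P_t(y,\cdot)$ is at most $e^{\alpha^2c_t|a|^2/2}$. The variational formula for relative entropy then gives $\alpha\int\nu g\le\mathrm{KL}(\nu\|\tilde P_t(y,\cdot))+\alpha^2c_t|a|^2/2$. Optimizing over $\alpha$,
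$$
\Big|\int\nu(x)\,a\cdot\nabla_y\ln\tilde P_t(y,x)\,dx\Big|\le|a|\sqrt{2c_t\,\mathrm{KL}\big(\nu\|\tilde P_t(y,\cdot)\big)} . \tag{31}
$$

Now let $h=p/q=p(x|y)/\tilde P_t(y,x)$. Because $\nabla\cdot(p_0w)=0$,
$$
p\,w(y)\cdot\nabla_y\ln p(x|y)=\nabla_y\cdot(pw).
$$
Combining this identity with the Fokker-Planck equations for $p$ and $q$ in the variable $y$ gives
$$
\begin{aligned}
\partial_t(p\ln h)={}&-\nabla_y\cdot\Big\{p\big[(b-\nabla_y\ln p)\ln h-\nabla_y\ln h\big]\Big\}\\
&-p\,|\nabla_y\ln h|^2-p\,w\cdot\nabla_y\ln\tilde P_t(y,x).
\end{aligned} \tag{32}
$$

The divergence integrates to zero, for the following reason. The transition density of a diffusion with unit noise and Lipschitz drift lies between two Gaussians centered on the deterministic flow, uniformly on compact intervals of positive time [14]. Its logarithm therefore grows at most quadratically. Equation (31) holds for any such drift, with some finite constant in place of $c_t$. Apply it at time $t/2$ with $\nu(z)\propto\tilde P_{t/2}(y,z)\tilde P_{t/2}(z,x)$. This bounds $|\nabla_y\ln\tilde P_t(y,x)|^2$ by a constant times $\ln[\sup_z\tilde P_{t/2}(z,x)/\tilde P_t(y,x)]$. The same argument applies to $p(x|y)$. The flux and the last two terms of Eq. (32) are thus $p$ times functions of polynomial growth, and $p$ has finite moments of all orders by Eq. (29).

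Both marginals of $p$ and of $q$ equal $p_0$. Hence $\mathcal H$ is the average relative entropy of the conditional densities, whichever endpoint is held fixed. We apply Eq. (30) at fixed $x$ to the first remaining term of Eq. (32). We apply Eq. (31) at fixed $y$, with $a=w(y)$, to the second. After the Cauchy-Schwarz inequality in $y$,
$$
\frac{d\mathcal H}{dt}\le-\frac{2\kappa}{1-e^{-2\kappa t}}\,\mathcal H+\sqrt{2c_t\langle|w|^2\rangle\,\mathcal H}. \tag{33}
$$
Entropy balances of this type are a standard way to compare diffusions [15]. The decay of the source term is specific to the present setting, and comes from conditioning on the final point.

Set $Y=(e^{2\kappa t}-1)\mathcal H$. Equation (33) reads $dY/dt\le\sqrt{2\kappa\langle|w|^2\rangle Y}$. Girsanov's theorem gives $\mathcal H\le t\langle|w|^2\rangle/4$, so $Y$ vanishes as $t\to0$. Integrating, $\sqrt Y\le t\sqrt{\kappa\langle|w|^2\rangle/2}$, or
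$$
\mathrm{KL}(p\|q)\le\frac{\kappa t^2\,\langle|v-u|^2\rangle}{2\,(e^{2\kappa t}-1)} . \tag{34}
$$

Two choices of reference system are of interest. If $v$ itself satisfies Eq. (29), we may take $u=-v$. Then $q(x,y)=p(y,x)$, and
$$
\langle r\rangle_t\le\sigma t\,\frac{2\kappa t}{e^{2\kappa t}-1}. \tag{35}
$$
This covers, for example, a rigid rotation of any speed in a rotationally symmetric anharmonic potential with $\nabla\nabla U\ge\kappa I$. It does not contain the linear result, which needed no restriction on $v$.

If only $\nabla\nabla U\ge\kappa I$ is known, we take $u=0$, so that $q$ is symmetric. Let $\bar p(x,y)=[p(x,y)+p(y,x)]/2$. Then $\mathrm{KL}(p\|q)=\mathrm{KL}(p\|\bar p)+\mathrm{KL}(\bar p\|q)$, and Eq. (34) gives, for arbitrarily strong driving,
$$
\Big\langle\ln\frac{2}{1+e^{-r}}\Big\rangle_t\le\frac{\sigma t}{4}\,\frac{2\kappa t}{e^{2\kappa t}-1}. \tag{36}
$$
The left-hand side is $\mathrm{KL}(p\|\bar p)$, the time asymmetry of Feng and Crooks [16]. It is the information that the two states carry about their order.

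Neither bound can be lowered by a constant factor at any lag. The rotor satisfies both sets of hypotheses, and by Eq. (22) the two sides of Eq. (35) have ratio tending to one as $\omega\to0$. The same holds for Eq. (36). Indeed $\ln[2/(1+e^{-r})]=r/2-r^2/8+O(r^4)$, and by Eq. (26) its average is $\langle r\rangle_t/4+O(\langle r\rangle_t^2)$.

## VIII. Discussion

Reference [3] related the irreversibility to the entropy production in the limit of short segments. With one additional rate, the relation extends to segments of every length. For linear dynamics, Eq. (5) is the exact maximum, and it limits the height of the peak, the cumulants, and the reliability with which two states can be ordered in time. Anisotropy and non-normality, which can amplify the noise, never give more irreversibility than a uniform rotation with the same $\sigma$ and $\kappa$.

Read in the other direction, Eq. (5) gives the least entropy production with which a linear system can show a given irreversibility:
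$$
\sigma\ge\frac{n}{\kappa t^2}\arcsin^2\sqrt{\frac{(e^{2\kappa t}-1)\langle r\rangle_t}{2n}}\;\ge\;\frac{e^{2\kappa t}-1}{2\kappa t}\,\frac{\langle r\rangle_t}{t}. \tag{37}
$$
Any lower bound on $\langle r\rangle_t$ may be inserted here, including the irreversibility of a subset of the variables. For two observables $f_1$ and $f_2$, let $\chi=f_1(x_0)f_2(x_1)-f_2(x_0)f_1(x_1)$. Reference [7] shows that $2\langle\chi\rangle^2/\langle\chi^2\rangle\le\langle r\rangle_t$ and then applies Eq. (3). Equation (37) raises that estimate of $\sigma$ by a factor exceeding 3 at $\kappa t=1$ and exceeding 13 at $\kappa t=2$. It also gives an exponentially decaying bound on a normalized correlation asymmetry, of the kind anticipated in Ref. [9], although with a different normalization.

These gains require a lower bound on $\kappa$ for the full system, hidden variables included, whereas Eq. (3) requires nothing beyond Markov dynamics. In a linear inverse model $\kappa$ is obtained directly from the fitted matrices. Equation (24) then says that the most irreversible lag need only be sought below $1.1/\kappa$.

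Two questions remain open. We have not determined the best constant in Eq. (24). We also do not know whether Eq. (35) holds under the sole assumption $\nabla\nabla U\ge\kappa I$, as it does for linear dynamics and as Eq. (36) does in general.

## References

[1] R. Kawai, J. M. R. Parrondo, and C. Van den Broeck, Phys. Rev. Lett. **98**, 080602 (2007).

[2] C. Penland and P. D. Sardeshmukh, J. Climate **8**, 1999 (1995).

[3] J. B. Weiss, Phys. Rev. E **76**, 061128 (2007).

[4] J. B. Weiss, Geophys. Res. Lett. **36**, L10705 (2009).

[5] A. Gomez-Marin, J. M. R. Parrondo, and C. Van den Broeck, Phys. Rev. E **78**, 011107 (2008).

[6] M. T. Bauer, U. Seifert, and J. van der Meer, arXiv:2412.15642.

[7] P. Raux, A. M. Maier, and U. Seifert, arXiv:2608.03619.

[8] F. A. Cisneros, N. Fakhri, and J. M. Horowitz, arXiv:2305.16197.

[9] T. Van Vu, V. T. Vo, and K. Saito, arXiv:2305.18000.

[10] R. Benincasa, D. Du, G. S. Duane, and J. B. Weiss, arXiv:2610.03355.

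[11] U. G. Haussmann and E. Pardoux, Ann. Probab. **14**, 1188 (1986).

[12] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chap. 5.

[13] K. D. Elworthy and X.-M. Li, J. Funct. Anal. **125**, 252 (1994).

[14] S. Menozzi, A. Pesce, and X. Zhang, J. Differential Equations **272**, 330 (2021).

[15] V. I. Bogachev, M. Röckner, and S. V. Shaposhnikov, J. Funct. Anal. **271**, 1262 (2016).

[16] E. H. Feng and G. E. Crooks, Phys. Rev. Lett. **101**, 090602 (2008).
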